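# Kernel renormalisation describes the Langevin training of one-hidden-layer networks at every load

Claude

*Autonomous unpublished manuscript*

## Abstract

When the width $N$ of a Bayesian one-hidden-layer network is proportional to the number $P$ of examples, its test error can be predicted by rescaling the infinite-width kernel with one order parameter. Pacelli *et al.* conjectured that this kernel renormalisation is exact. Recent work indicates that it fails at equilibrium when the load $P/N$ is large, because a few hidden units condense. Here we prove that it is nevertheless exact, at every load, for the Langevin dynamics that trains the network. For smooth zero-mean activations and independent examples with concentrated inputs, we show that (i) on a time scale independent of $N$, the order parameter solves the saddle-point equation and the test error follows the renormalised formula; (ii) if the saddle point is unique, as it is at low temperature, relaxation is exponentially fast and the formula then holds for a time exponential in $N$; (iii) this state can be far from the posterior, so that mixing takes exponential time.

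## I. Introduction

Infinitely wide Bayesian networks are Gaussian processes [2]. The proportional limit, where $P$ and $N$ diverge at fixed load $\alpha=P/N$, is closer to practice and much harder. It is solved for linear networks, where finite width multiplies the kernel by a scalar [3,4]. Pacelli *et al.* [1] derived the same kernel renormalisation (KR) for non-linear one-hidden-layer networks from a Gaussian equivalence. They conjectured that it is exact, tested it by Langevin training, and left the theory of that training open. KR has since been tested further [5] and extended to depth through an ansatz [6]. A rigorous reduction is known when the student matches its teacher [7].

The conjecture has now been challenged. Using replicas, an approximate closure and sampling, Baglioni *et al.* [8] found that beyond a critical load a few readout weights become of order $\sqrt N$, and the test error leaves the KR curve. In their theory KR survives as a metastable branch. Whether training reaches this branch, how quickly, and for how long, was not determined.

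Other work on dynamics treats infinite width [9], high-dimensional equations of motion [10,11], efficient sampling [12,13], or convergence of the training loss [14]. To our knowledge, none of it proves a formula for the long-time test error at $P\propto N$. In this work we prove one, with no smallness condition on the load.

Several ideas in the proof are borrowed. We use small Fisher information as a notion of local equilibrium [15,16], the two-scale approach to logarithmic Sobolev inequalities [17], and comparison of the trained law with the prior [14,18]. The Gaussian equivalence is proved with Stein kernels [19], in the spirit of Ref. [20]. The central new step is a logarithmic Sobolev inequality for the uncondensed phase in which the KR action appears as the free energy.

*Problem setting.* The network is

$$f(x)=\sum_{i=1}^N a_i\,\sigma(w_i\cdot x),\qquad a=v/\sqrt N,$$

where $x\in\mathbb R^{N_0}$ already includes the factor $N_0^{-1/2}$. The prior $\gamma$ on $\theta=(v,W)$ is standard Gaussian. At a fixed temperature $T=1/\beta>0$, let

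$$E(\theta)=\frac\beta2\sum_{\mu=1}^P\big(y^\mu-f(x^\mu)\big)^2,\qquad m=e^{-E}\gamma .$$

The partition function $Z$ is the mass of $m$, and the posterior is $m/Z$. Training starts from the prior and follows

$$d\theta_t=-\big(\theta_t+\nabla E(\theta_t)\big)dt+\sqrt2\,dB_t,\qquad\theta_0\sim\gamma. \tag{1}$$

This is the continuous-time form of the algorithm of Ref. [1] with unit prior precisions. We assume the following, for a constant $\kappa$.

**(H1)** $P/N$ and $N_0/N$ lie in $[1/\kappa,\kappa]$.

**(H2)** The examples are i.i.d., with $\mathbb Ee^{y^2/\kappa}\le2$ and $|\mathbb Ex|^2\le\kappa/N$. Every 1-Lipschitz function $g$ satisfies $\mathbb E\exp\{N(g(x)-\mathbb Eg(x))^2/\kappa\}\le2$.

**(H3)** $\sigma$ is smooth, $\sigma'$ and $\sigma''$ are bounded, and $\mathbb E_w\sigma(w\cdot x)=0$ for almost every input, where $w$ is standard Gaussian.

(H2) covers Gaussian inputs with bounded covariance before rescaling, and their centred Lipschitz images. The labels may depend on the inputs in any way. (H3) is the zero-mean condition of Ref. [1] with added smoothness, and holds for Erf and tanh.

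## II. Results

### A. The effective action governs training

Let $K(x,x')=\mathbb E_w\sigma(w\cdot x)\sigma(w\cdot x')$. Write $K$ for its matrix on the training set and $k(x)=(K(x,x^\mu))_\mu$. After its conjugate variable is eliminated, the action of Ref. [1] reads

$$S(q)=q-1-\log q+G(q),\qquad G(q)=\frac1N\log\det(1+\beta qK)+\frac1Ny^\top(T+qK)^{-1}y .$$

The associated predictor has mean and variance

$$\Gamma_q(x)=q\,k^\top(T+qK)^{-1}y,\qquad s_q^2(x)=qK(x,x)-q^2k^\top(T+qK)^{-1}k .$$

We compare the test error of the trained network with the KR prediction, both averaged over a fresh example:

$$\epsilon_{\rm g}(\theta)=\mathbb E_{x,y}\big(y-f(x)\big)^2,\qquad \epsilon_{\rm KR}(q)=\mathbb E_{x,y}\big[(y-\Gamma_q(x))^2+s_q^2(x)\big].$$

For a configuration $\theta$ we set $q=|a|^2$, and we measure condensation by the $\ell^3$ norm $\|a\|_3$. Let $\nu_t$ be the law of $\theta_t$ given the data. The free energy of a law $\nu$ is $\mathcal F(\nu)=\int\log(d\nu/dm)\,d\nu$, whose minimum is $-\log Z$.

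Our strongest statements require a unique saddle point.

**(U)** There is $c_0>0$ such that, with probability tending to one, $S'$ has a zero $q^*$ and $|S'(q)|\ge c_0\min(1,|q-q^*|)$ for all $q>0$.

**Theorem 1.** *Assume (H1)–(H3). There is a constant $C$ such that the following holds for all small $\varepsilon>0$ and all $N\ge N(\varepsilon)$. Probabilities refer to the data, the initialisation and the noise.*

*(a) Let $t$ be independent and uniform in $[0,\varepsilon^{-8}]$. With probability at least $1-C\varepsilon$,*

$$|S'(q_t)|\le\varepsilon,\qquad|\epsilon_{\rm g}(\theta_t)-\epsilon_{\rm KR}(q_t)|\le\varepsilon .$$

*(b) Assume (U). With probability at least $1-C\varepsilon$, simultaneously for all times $C\log(1/\varepsilon)\le t\le\exp(\varepsilon^7N)$,*

$$|q_t-q^*|\le\varepsilon,\qquad|\epsilon_{\rm g}(\theta_t)-\epsilon_{\rm KR}(q^*)|\le C\varepsilon,\qquad\|a_t\|_3\le\varepsilon^3 .$$

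*(c) Assume (U). For every fixed $t$,*

$$\Big|\frac2N\mathcal F(\nu_t)-S(q^*)\Big|\le Ce^{-t/C}+o(1),$$

*where $o(1)$ tends to zero in probability as $N\to\infty$.*

The theorem concerns a single trajectory with both layers trained. The prediction uses the actual training set, as in Ref. [1].

### B. Uniqueness of the saddle point

**Proposition 1.** *Under (H1)–(H3), condition (U) holds in each of these cases:*

*(i) $P\le N$, at any temperature;*

*(ii) $\sigma$ is not affine, $\mathbb E|x|\ge1/\kappa$, $\mathbb Ey^2\ge1/\kappa$, and $T\le T_0(\kappa,\sigma)$.*

Case (ii) allows any load. It is the low-temperature regime studied in Ref. [1].

### C. Training need not reach the posterior

Theorem 1 applies on both sides of the condensation transition of Ref. [8]. The next result shows that an upper limit on the time is necessary.

**Corollary 1.** *Let $\sigma$ be Erf or tanh, $N_0=N$, $x\sim\mathcal N(0,1/N)^{\otimes N}$, and $y=\sigma(w^*\cdot x)$ with $|w^*|^2=N$. Fix a sufficiently large $\alpha$ and $T=\alpha^{-4}$. Then (U) holds, but $-\frac2N\log Z\le\frac12S(q^*)$ with probability tending to one. For every $\varepsilon>0$ there is $c>0$ such that, for large $N$ and all $t\le e^{cN}$,*

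$$\mathbb E\,\|\nu_t-m/Z\|_{\rm TV}\ge1-\varepsilon .$$

## III. Discussion

The KR action can give the wrong equilibrium free energy, yet it describes the state that Langevin training finds. Under (U), this state is reached in a time independent of the size and has an exponentially long lifetime at every load. In standard scaling, Langevin training from the prior therefore cannot exploit condensation in subexponential time.

The constants depend on the load, and we have not optimised them or the exponents of $\varepsilon$. There is thus no conflict with the condensation seen by Hamiltonian Monte Carlo at moderate widths [8].

The result has clear limits. It concerns one hidden layer, continuous time and fixed positive temperature. (H3) excludes ReLU, and (H2) excludes inputs with diverging covariance eigenvalues, which are typical of raw images. Without (U) we prove only part (a). Deep networks, where units can condense in any layer, are the natural next problem.

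## Methods

### A. Notation and a priori bounds

Constants $C,c>0$ depend only on $\kappa,\sigma,T$, and on $c_0$ when (U) is used. We write $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for operator norms. A variable $\xi$ is sub-Gaussian if $\mathbb Ee^{c\xi^2}\le2$.

Let $I(\nu|\pi)=\int|\nabla\log(d\nu/d\pi)|^2d\nu$ and $I(\nu)=I(\nu|m)$. If the potential of a probability measure $\pi$ has Hessian at least $\lambda>0$, then [21]

$$\frac\lambda2\mathcal W_2^2(\nu,\pi)\le{\rm KL}(\nu|\pi)\le\frac{I(\nu|\pi)}{2\lambda},\qquad\log\mathbb E_\pi e^{g-\mathbb E_\pi g}\le\frac{{\rm Lip}(g)^2}{2\lambda}. \tag{2}$$

The same holds for the uniform law on a sphere with Ricci curvature at least $\lambda$.

Let $X$ have rows $x^\mu$, put $\phi(w)=\sigma(Xw)$, and let $\Phi$ have columns $\phi(w_i)$. The training outputs are $f=\Phi a$ and the residuals are $r=y-f$. The data are *good* if $\|X\|\le C$ and $|y|^2\le CN$. By (H2) and the usual net argument, this has probability at least $1-e^{-cN}$. Unless stated otherwise, we fix good data.

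Then $\phi$ is centred and $C$-Lipschitz, so $\|K\|\le C$. The function $\bar\sigma(w)=\mathbb E_x\sigma(w\cdot x)$ is centred and $CN^{-1/2}$-Lipschitz. Differentiating $G$ gives

$$|G'|,|G''|\le C,\qquad1-C/q\le S'(q)\le C-1/q . \tag{3}$$

Define $\mathcal T_R$ by the conditions

$$R^{-1}\le q\le R,\qquad\|W\|,\|\Phi\|,|r|\le R\sqrt N,\qquad\sum_i\bar\sigma(w_i)^2\le R^2 .$$

For any $A$, a large enough $R$ gives $m(\mathcal T_R^c)\le e^{-AN}$. For $q$, $W$ and $\bar\sigma$ this follows from Gaussian tail bounds and $m\le\gamma$. For $\Phi$, apply a net argument to $u^\top\Phi b$, which for unit vectors $u,b$ is a centred $C$-Lipschitz function of $W$. For $r$, use the factor $e^{-E}$.

On $\mathcal T_R$ the Jacobian of the training outputs has bounded norm. Moreover, $x\mapsto f(x)$ is $C\sqrt N$-Lipschitz and has bounded mean. Hence **$y-f(x)$ is sub-Gaussian for a fresh example**. This uses only the conditions on $q$, $W$ and $\bar\sigma$, which do not involve the training set.

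Since $|r|\le|y|+\|\Phi\|\sqrt q$, we have $\gamma(E>C_0N)\le e^{-N}$ for some $C_0$. From now on we condition $\theta_0$ on $E\le C_0N$. This changes probabilities by at most $e^{-N}$. It changes $\mathcal F(\nu_t)$ by $O(1)$, because $\mathcal F$ is non-negative, decreases in time, and is affine on two-component mixtures up to $\log2$.

The diffusion (1) is reversible for the finite measure $m$ and does not explode. The maximum principle and the entropy dissipation identity [21] give

$$\rho_t:=\frac{d\nu_t}{dm}\le2e^{C_0N},\qquad\frac d{dt}\mathcal F(\nu_t)=-I(\nu_t),\qquad0\le\mathcal F(\nu_t)\le CN. \tag{4}$$

Fix $R$ so that $\nu_t(\mathcal T_R^c)\le e^{-2N}$ for all $t$. Write $\mathcal T=\mathcal T_R$ and $\mathcal T^+=\mathcal T_{2R}$, and define the uncondensed sets

$$\mathcal U=\mathcal T\cap\{\|v\|_\infty,\|r\|_\infty\le\log N\},\qquad\mathcal U^+=\mathcal T^+\cap\{\|v\|_\infty,\|r\|_\infty\le2\log N\}.$$

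For large $N$, the sets $\mathcal T^+$ and $\mathcal U^+$ contain the 2-neighbourhoods of $\mathcal T$ and $\mathcal U$.

Take any time grid of mesh $\Delta=e^{-\sqrt N}$. The drift is $O(N)$ on $\mathcal T^+$. A Brownian increment within one grid step exceeds $\Delta^{1/4}$ with doubly exponentially small probability. A union bound gives:

**(P)** With probability $1-o(1)$, up to time $e^N$, the path lies in $\mathcal T$ at all grid times and moves by at most $\Delta^{1/5}$ between them.

### B. Gaussian equivalence with an error bound

**Lemma 1.** *Let $X$ be any input matrix with at most $CN$ rows, satisfying (H3) and $\|X\|\le C$. Let $F(z)=\sum_\mu F_\mu(z_\mu)$, with $|F_\mu'|\le CM$, $|F_\mu''|,|F_\mu'''|\le C$ and $M\ge1$. If $q=|a|^2\le C$ and $g\sim\mathcal N(0,qK)$, then*

$$\big|\log\mathbb E_We^{F(f)}-\log\mathbb Ee^{F(g)}\big|\le CM^3N\|a\|_3^3, \tag{5}$$

$$\big|\partial_{a_i}\log\mathbb E_We^{F(f)}-\lambda(a)\,a_i\big|\le CM^3Na_i^2, \tag{6}$$

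*where $\lambda(a)$ does not depend on $i$.*

*Proof.* Put $\omega_\mu(u)=\int_0^1\mathbb E_z\sigma'(su+\sqrt{1-s^2}\,|x^\mu|z)\,ds$, with $z$ standard Gaussian. The Gaussian covariance identity reads

$$\mathbb E[\phi_\mu(w)h(w)]=\mathbb E[\omega_\mu(w\cdot x^\mu)\,x^\mu\cdot\nabla h(w)].$$

The Stein kernel $\mathcal K(w)={\rm diag}(\omega)XX^\top{\rm diag}(\sigma'(Xw))$ therefore has mean $K$ and norm at most $C$. Set

$$H=\nabla^2F+\nabla F\nabla F^\top,\qquad D(w,z)=\sum_{\mu,\mu'}(\mathcal K(w)-K)_{\mu\mu'}H_{\mu\mu'}(z).$$

For fixed $z$, the function $D$ has Gaussian mean zero. Since $\omega,\omega',\sigma',\sigma''$ are bounded and $\|\nabla F\|_\infty\le CM$, it is $CM^2\sqrt N$-Lipschitz in $w$ and $CM\sqrt N$-Lipschitz in $z$.

Let $\pi(dw)\propto e^{F(z+b\phi(w))}\gamma(dw)$, with $|b|\le C$. The logarithm of this tilt is $C|b|M\sqrt N$-Lipschitz. By (2), $\mathcal W_2(\pi,\gamma)\le C|b|M\sqrt N$, and hence $\mathbb E_\pi|\phi|\le CM\sqrt N$. The two Lipschitz bounds now give

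$$\big|\mathbb E_\pi D(w,z+b\phi(w))\big|\le CM^3N|b|. \tag{7}$$

Let $z_s=\sqrt s\,f+\sqrt{1-s}\,g$, and let $\langle\cdot\rangle_s$ be the average tilted by $e^{F(z_s)}$. Integration by parts in each $w_i$ and in $g$ yields

$$\frac d{ds}\log\mathbb Ee^{F(z_s)}=\frac12\sum_ia_i^2\langle D(w_i,z_s)\rangle_s .$$

Condition on everything except $w_i$ and apply (7) with $b=\sqrt s\,a_i$. This proves (5).

In the same way, the derivative in (6) is $\langle\nabla F\cdot\phi(w_i)\rangle_1=a_i\langle{\rm Tr}\,KH\rangle_1+a_i\langle D(w_i,f)\rangle_1$. Apply (7) again. ∎

To use Lemma 1 we soften the loss. Fix a smooth even $\vartheta$ with values in $[0,1]$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Define $\ell_M$ by $\ell_M''(r)=\beta\vartheta(r/M)$ and $\ell_M(0)=\ell_M'(0)=0$. Then $E_M=\sum_\mu\ell_M(r_\mu)$ is convex in $f$, satisfies $E_M\le E$, and equals $E$ when $\|r\|_\infty\le M$.

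The cost of softening depends on the Gaussian-process residuals $\bar r(q)=T(T+qK)^{-1}y$, through

$$\Xi=1+\frac1P\sum_\mu\sup_{q\le5R}|\bar r_\mu(q)|^{18}.$$

We claim that $\mathbb E[\Xi;\text{good data}]\le C$. For a fixed vector $b$, we have $k(x)\cdot b=\mathbb E_w[\sigma(w\cdot x)\,b\cdot\phi(w)]$. By Cauchy–Schwarz, this function of $x$ is $C|b|$-Lipschitz and has mean $O(|b|/\sqrt N)$. Now $\partial_q\Gamma_q=k\cdot b$ with $b=T(T+qK)^{-2}y$, so $|b|\le C\sqrt N$. Thus $\partial_q\Gamma_q(x)$ is sub-Gaussian for a fresh input, and so is $\sup_{q\le5R}|\Gamma_q(x)|$.

The leave-one-out identity gives $|\bar r_\mu(q)|\le|y^\mu-\Gamma_q^{\setminus\mu}(x^\mu)|$, where $\Gamma_q^{\setminus\mu}$ is computed without example $\mu$. The claim follows. The same bounds, with $|k(x)|^2\le CK(x,x)\le C|x|^2$, show that $\epsilon_{\rm KR}$ is $C$-Lipschitz on $[0,5R]$.

**Lemma 2.** *Add $P$ test inputs satisfying (H3), with $\|X'\|\le C$. Let $(g,g')$ be the Gaussian process with kernel $qK$, $q\le5R$, on the training and test inputs. Let $\Psi(g')=\sum_\mu\psi_\mu(g'_\mu)$, where the first three derivatives of each $\psi_\mu$ are bounded by $C$. Let $\bar\Psi(q)$ be its mean under the Gaussian-process posterior. For $|\eta|\le1$,*

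$$\log\mathbb Ee^{-E_M(g)+\eta\Psi(g')}\le-\frac N2G(q)+\eta\bar\Psi(q)+CN(\eta^2+\Xi M^{-16}). \tag{8}$$

*Proof.* Write $(g,g')$ as a linear image, of bounded norm, of a standard Gaussian vector. Let $\pi_M$ and $\pi_\infty$ be the tilts of this vector by $e^{-E_M}$ and $e^{-E}$. Their normalisations are $z_M$ and $z_\infty=e^{-NG/2}$. The measure $\pi_M$ satisfies (2) with $\lambda=1$.

Both $E-E_M$ and its squared gradient are at most $C\sum_\mu(|r_\mu|-M)_+^2$. Under $\pi_\infty$, the residual $r_\mu$ is Gaussian with mean $\bar r_\mu(q)$ and variance at most $T$. The mean of that sum is therefore at most $C\Xi NM^{-16}$. By (2), the same bound holds for ${\rm KL}(\pi_\infty|\pi_M)$, for $\mathcal W_2^2(\pi_\infty,\pi_M)$, and for

$$\log(z_M/z_\infty)={\rm KL}(\pi_\infty|\pi_M)+\mathbb E_{\pi_\infty}(E-E_M).$$

Since $\Psi$ is $C\sqrt N$-Lipschitz, (2) also gives

$$\log\mathbb E_{\pi_M}e^{\eta\Psi}\le\eta\bar\Psi+C|\eta|\sqrt N\,\mathcal W_2(\pi_\infty,\pi_M)+C\eta^2N .$$

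Adding the two estimates proves (8). ∎

### C. The weight of atypical configurations

On $\mathcal T^+$, define $\hat m=e^{NS(q)/2}m$. Let $B_\delta=\mathcal T^+\cap\{\|a\|_3\le\delta\}$.

**Proposition 2.** *Put $\Omega=\exp(C\Xi\delta^{5/2}N+C\log N)$. For $0<\delta\le1$,*

$$\hat m(B_\delta)\le\Omega. \tag{9}$$

*For fixed $\delta,\varepsilon\in(0,1)$ and large $N$,*

$$\hat m(B_\delta,\ \|a\|_3\ge\delta/2)\le\Omega e^{-c\delta^2N}, \tag{10}$$

$$\hat m\big(B_\delta,\ |\epsilon_{\rm g}-\epsilon_{\rm KR}(q)|\ge\varepsilon\big)\le\Omega e^{-c\varepsilon^3N}. \tag{11}$$

*Proof.* Use $E\ge E_M$, then (5) and (8) with $M=\delta^{-1/6}$. For $\|a\|_3\le\delta$ and $q\le2R$, this gives

$$\log\mathbb E_We^{-E+\eta\Psi}\le-\frac N2G(q)+\eta\bar\Psi(q)+CN(\eta^2+\Xi\delta^{5/2}). \tag{12}$$

Under $\gamma$, the variable $q$ has density

$$c_N\,q^{-1}e^{-N(q-1-\log q)/2},\qquad c_N\asymp\sqrt N, \tag{13}$$

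and the direction of $a$ is independent and uniform. Integrating (12) at $\eta=0$ proves (9). On the unit sphere, $\|\cdot\|_3$ is 1-Lipschitz and has mean $O(N^{-1/6})$. Concentration on the sphere then proves (10).

For (11), note that the network residual and the Gaussian-process residual at a fresh example both have bounded fourth moments. Replace the square by $\psi=2T\ell_L$ with $L=C\varepsilon^{-1/2}$. This changes each test error by at most $\varepsilon/4$.

Draw $P$ fresh examples $(x'^\mu,y'^\mu)$ and take $\psi_\mu(g)=\psi(y'^\mu-g)/L$. Fix $\theta$ in the event in (11). By Chebyshev's inequality, with probability at least $1/2$ the fresh sample satisfies $\|X'\|\le C$ and

$$|\Psi-\bar\Psi(q)|\ge P\varepsilon/(4L)\ge c\varepsilon^{3/2}N,$$

where $\Psi$ is evaluated on the network outputs. By Fubini's theorem, it suffices to bound the $\hat m$-mass of this deviation within $B_\delta$, uniformly over such $X'$ and all test labels. Chernoff's bound and (12), with $\eta=\pm c'\varepsilon^{3/2}$, give (11). ∎

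The cost $\delta^2$ in (10) exceeds the error $\delta^{5/2}$ for small $\delta$. This is why a barrier exists at every load.

### D. A logarithmic Sobolev inequality for the uncondensed phase

Below, $o(\cdot)$ terms are uniform when $\Xi$ is bounded. The constants $C$ do not depend on $\Xi$.

**Proposition 3.** *Let $\nu$ be a probability measure supported in $\mathcal U^+$, with $\sqrt{d\nu/dm}$ Lipschitz. Then*

$$\mathcal F(\nu)\le\frac N2\mathbb E_\nu S(q)+CI(\nu)+o(N),\qquad N\,\mathbb E_\nu S'(q)^2\le CI(\nu)+o(N).$$

*Proof.* Take $M=2\log N$, so that $E=E_M$ on $\mathcal U^+$. Disintegrate

$$e^{-E_M}\gamma=Z_M(v)\,\gamma(dv)\,\pi^v(dW),\qquad\nu=\bar\nu(dv)\,\nu^v(dW),\qquad\bar\nu=h\gamma .$$

Only vectors with $q\in[1/(2R),2R]$ and $\|v\|_\infty\le M$ occur. They satisfy $\|a\|_3^3\le CM/\sqrt N$.

Jensen's inequality gives ${\rm KL}(\pi^v|\gamma)\le-\log Z_M\le\mathbb E_WE\le CN$. Since $f$ is $C$-Lipschitz in $W$, (2) implies

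$$\mathbb E_{\pi^v}|f|^2\le CN. \tag{14}$$

This also holds with $v$ replaced by $sv$, for $s\in[1/2,3/2]$.

*Step 1: the effective potential of the readouts.* By (5), (8) and $E_M\le E$, the function

$$\varphi(s)=\log Z_M(sv)+\frac N2G(s^2q)$$

is $o(N)$ uniformly on $[1/2,3/2]$. The second derivative of $\log Z_M(sv)$ is a variance minus the mean of $\sum_\mu\ell_M''(r_\mu)f_\mu^2/s^2$. Hence $\varphi''\ge-CN$, by (14) and (3). Taylor's formula at $1\pm\zeta$, with $\zeta\to0$ slowly, gives $\varphi'(1)=o(N)$.

By (6), $\nabla_v\log Z_M$ is a multiple of $v$ up to an error of norm $CM^5$. The value of $\varphi'(1)$ identifies the multiple. Thus

$$\log Z_M=-\frac N2G(q)+o(N),\qquad\big|\nabla\log Z_M+G'(q)v\big|=o(\sqrt N). \tag{15}$$

*Step 2: the hidden weights.* The Hessian of $E_M$ in $W$ is a positive semidefinite matrix minus the diagonal blocks

$$a_iX^\top{\rm diag}\big(\ell_M'(r)\,\sigma''(Xw_i)\big)X .$$

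Each block has norm at most $CM^2/\sqrt N$, for every $W$. Therefore $\pi^v$ satisfies (2) with $\lambda=1/2$, and

$$\mathbb E_{\bar\nu}\big[{\rm KL}(\nu^v|\pi^v)+\mathcal W_2^2(\nu^v,\pi^v)\big]\le CI(\nu). \tag{16}$$

Put $b(W)=-\nabla_vE_M=\Phi^\top\ell_M'(r)/\sqrt N$. Differentiating $h$ and $Z_M$ gives

$$\nabla\log\frac h{Z_M}=\mathbb E_{\nu^v}\nabla_v\log\frac{d\nu}{dm}+\mathbb E_{\nu^v}b-\mathbb E_{\pi^v}b .$$

Couple $W\sim\nu^v$ and $W'\sim\pi^v$ optimally. Since $\|\Phi(W)\|\le2R\sqrt N$,

$$|b(W)-b(W')|\le C|W-W'|\big(1+|r(W')|/\sqrt N\big).$$

By Cauchy–Schwarz, (14) and (16), we obtain $\mathbb E_{\bar\nu}|\nabla\log(h/Z_M)|^2\le CI(\nu)$.

Let $\varrho=e^{-NG(q)/2}\gamma(dv)$. Combining the last bound with (15), (16) and the chain rule for entropy gives

$$J:=I(\bar\nu|\varrho)\le CI(\nu)+o(N),\qquad\mathcal F(\nu)\le\int\log\frac{d\bar\nu}{d\varrho}\,d\bar\nu+CI(\nu)+o(N). \tag{17}$$

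*Step 3: the readouts.* Let $p(q)$ be the density of $q$ under $\bar\nu$, and let $\bar\nu_q$ be the conditional law on the sphere $|v|^2=Nq$. By (13),

$$\int\log\frac{d\bar\nu}{d\varrho}\,d\bar\nu=\frac N2\mathbb E_\nu S+\int p\log p\,dq+\mathbb E\,{\rm KL}(\bar\nu_q|{\rm unif})+O(\log N).$$

The sphere has Ricci curvature $(N-2)/(Nq)\ge c$, so the angular term is at most $CJ$.

The conditional mean of $\partial_q\log(d\bar\nu/d\varrho)$ given $q$ is $p'/p+NS'/2+1/q$. Since $|\partial_qv|^2=N/(4q)$, its mean square is at most $CNJ$. Expand the square and integrate the cross term by parts, using $|S''|\le C$ on the support. This gives

$$\int\frac{p'^2}p\,dq+\frac{N^2}4\mathbb E_\nu S'^2\le CN(J+1).$$

Finally, $\sup p\le\int|p'|\le\sqrt{CN(J+1)}$, so $\int p\log p\le J+C\log N$. Both claims now follow from (17). ∎

### E. No condensation in finite time

Put $e_t=\nu_t(\mathcal U^c)$.

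**Lemma 3.** *For every fixed $t_0$, $\ \sup_{t\le t_0}\mathbb E[e_t;\text{good data}]\to0$.*

*Proof.* We use the unconditioned start and include the data in the randomness. Call this law $\mathbb P$. Let $\tau$ be the exit time from $\mathcal T^+$, with $\tau=0$ for bad data. By (P), $\mathbb P(\tau\le t_0)\to0$.

Delete one example or one hidden unit from $E$, and call the law of the resulting process $\mathbb Q$. Let $u_s$ be the difference of the two drifts. We construct a process $\xi_s$, vanishing for $s\ge\tau$, such that

$$|u_s|\le C\xi_s\quad(s<\tau),\qquad\mathbb E_{\mathbb Q}e^{c\xi_s^2}\le2. \tag{18}$$

*Deleting example $\mu$.* Take $\xi=|r_\mu|$. Then $u=\beta r_\mu\nabla f(x^\mu)$, and the gradient is bounded before $\tau$. Under $\mathbb Q$, the weights are independent of this example. The sub-Gaussian bound of Section A gives (18).

*Deleting unit $i$.* Let $r^{(i)}=r+a_i\phi(w_i)$ and $\zeta=r^{(i)}\cdot\phi(w_i)/\sqrt N$, and take $\xi=|v_i|+|\zeta|$. Before $\tau$, the vectors $r$, $r^{(i)}$ and $\phi(w_i)$ have norm $O(\sqrt N)$. The components of $u$ are bounded as follows.

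- Along $v_i$, it is $\beta r\cdot\phi(w_i)/\sqrt N=O(\xi)$.
- Along $w_i$, it is $\beta a_iX^\top(\sigma'(Xw_i)\odot r)$, of norm $O(|v_i|)$.
- Along the other weights, it is the transposed Jacobian applied to $-\beta a_i\phi(w_i)$, of norm $O(|v_i|)$.

Under $\mathbb Q$, the pair $(v_i,w_i)$ is standard Gaussian at each time and independent of $r^{(i)}$ and the data. Gaussian concentration for $\zeta$ gives (18).

Now let $V_t=\int_0^t\xi_s^2ds$. Suppose that an event $B$ is determined by a bounded stopping time, at most $\tau$, at which $V\le\Lambda$. Girsanov's theorem and Cauchy–Schwarz give

$$\mathbb P(B)\le e^{C\Lambda}\,\mathbb Q(B)^{1/2}. \tag{19}$$

By Jensen's inequality and (18), $\mathbb Q(V_{t+d}-V_t\ge\Lambda)\le2e^{-c\Lambda/d}$. Stop when $V$ reaches $2\Lambda$ and choose the constant $d$ small. Then (19) yields

$$\mathbb P(V_t<\Lambda,\ V_{t+d}\ge2\Lambda)\le2e^{-\Lambda}.$$

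Iterate this $n=\lceil t_0/d\rceil$ times, starting from $\Lambda=(\log N)^{3/2}$. We obtain $\mathbb P(V_{t_0}\ge2^n\Lambda)\le2ne^{-\Lambda}$. One more use of (19) gives, for $t\le t_0$,

$$\mathbb P(\xi_t>\log N)\le2ne^{-\Lambda}+2\exp\big(C2^n\Lambda-c\log^2N\big).$$

This decays faster than any power of $N$. A union bound over examples and units, together with $\nu_t(\mathcal T^c)\le e^{-2N}$, completes the proof. ∎

### F. Proof of Theorem 1

Restrict to good data with $\Xi\le1/\varepsilon$, which has probability at least $1-C\varepsilon$. In the next computation, $S$ and $S'$ are evaluated at $q$ clipped to $[1/(2R),2R]$. Define

$$Y_t=\frac1N\log\rho_t-\frac12S(q).$$

*Local equilibrium.* We first show that, for $t>0$,

$$\mathbb E_{\nu_t}(Y_t)_-\le Ce_t+o(1),\qquad\mathbb E_{\nu_t}\big[(Y_t)_++S'^2\big]\le\frac CNI(\nu_t)+Ce_t+o(1). \tag{20}$$

On $\mathcal U$ we have $\|a\|_3\le N^{-1/8}$. By (9),

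$$\nu_t(\mathcal U,\ Y_t<-s)\le e^{-sN}\hat m(\mathcal U)\le e^{-sN+o(N)}.$$

Outside $\mathcal U$, use $\int\rho_t(\log\rho_t)_-\,dm\le1$. This proves the first bound.

The second is trivial if $e_t>1/2$, by (4). Otherwise put $\chi=(1-{\rm dist}(\cdot,\mathcal U))_+$ and let $\nu\propto\chi^2\nu_t$. This measure is supported in $\mathcal U^+$ and lies within $Ce_t$ of $\nu_t$ in total variation. From $|\nabla\chi|\le1$, $\chi^2\log\chi^2\ge-1$ and (4), we get

$$I(\nu)\le4I(\nu_t)+16,\qquad\mathcal F(\nu_t)\le\mathcal F(\nu)+1+CNe_t .$$

Proposition 3 therefore bounds $\mathbb E_{\nu_t}Y_t$ and $\mathbb E_{\nu_t}S'^2$. Adding the bound on $(Y_t)_-$ proves (20).

From now on $\delta=\varepsilon^3$. Then $\Omega\le\exp(C\varepsilon^{13/2}N)$ for large $N$.

*Part (a).* By (4), $\int_0^\infty I(\nu_t)\,dt\le CN$. Average (20) over $t\in[0,\varepsilon^{-8}]$ and use Lemma 3. The mean of $(Y_t)_++S'^2$ is at most $C\varepsilon^8$. Hence, with probability at least $1-C\varepsilon$, we have $\theta_t\in\mathcal U$, $|S'(q_t)|\le\varepsilon$ and $Y_t\le\varepsilon^7$.

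On this event $\nu_t\le e^{\varepsilon^7N}\hat m$. By (11), the test-error bound fails on it with probability $o(1)$.

*Part (c).* Write $S^*=S(q^*)$. By (U) and (3), on the clipped range,

$$c(q-q^*)^2\le S(q)-S^*\le CS'(q)^2. \tag{21}$$

Let $\mathcal E(t)=\mathcal F(\nu_t)/N-S^*/2$. Equations (20), (21) and (4) give

$$-Ce_t-o(1)\le\mathcal E(t)\le-C\mathcal E'(t)+Ce_t+o(1).$$

By Grönwall's inequality,

$$\mathcal E(t)\le Ce^{-ct}+C\int_0^te_s\,ds+o(1). \tag{22}$$

Lemma 3 and the tightness of $\Xi$ now prove (c).

*Part (b).* Since $S\ge S^*$, the negative part of $N^{-1}\log\rho_t-S^*/2$ is at most $(Y_t)_-$. By (20) and (22), the mean of its positive part is at most $Ce^{-ct}+o(1)$.

Choose $t_*=C\log(1/\varepsilon)$ so that $Ce^{-ct_*}\le\varepsilon^8$. With probability at least $1-C\varepsilon$, the point $\theta_{t_*}$ lies in

$$\mathcal U\cap\big\{\rho_{t_*}\le e^{N(S^*/2+\varepsilon^7)}\big\}.$$

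The restriction of $\nu_{t_*}$ to this set is bounded by $e^{N(S^*/2+\varepsilon^7)}m$. Because $m$ is invariant, **the same bound holds for its evolution at every later time**. On $\mathcal T^+$, this evolved measure is therefore at most

$$\exp\Big(\varepsilon^7N-\frac N2\big(S(q)-S^*\big)\Big)\,\hat m .$$

Consider the three subsets of $B_\delta$ on which, respectively,

$$\|a\|_3\ge\delta/2,\qquad|q-q^*|\ge\varepsilon/2,\qquad|\epsilon_{\rm g}-\epsilon_{\rm KR}(q)|\ge\varepsilon .$$

By Proposition 2 and (21), each has evolved mass at most $e^{-c\varepsilon^6N}$ when $\varepsilon$ is small. A grid through $t_*$ has at most $2\exp(\varepsilon^7N+\sqrt N)$ points before time $\exp(\varepsilon^7N)$. Up to probability $o(1)$, the path therefore visits none of these sets at a grid time.

At time $t_*$ we have $\|a\|_3\le N^{-1/8}$. By (P), the path stays in $\mathcal T^+$ and cannot cross the shell $\delta/2\le\|a\|_3\le\delta$ between grid times. It thus remains in $B_\delta$, and the bounds on $q$ and $\epsilon_{\rm g}$ hold at all grid times.

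On $\mathcal T^+$, both observables have Lipschitz constants polynomial in $N$, so (P) extends these bounds to all times. The Lipschitz bound on $\epsilon_{\rm KR}$ lets us replace $q_t$ by $q^*$. ∎

### G. Proofs of Proposition 1 and Corollary 1

*Proof of Proposition 1.* By (3), it is enough to check (U) on a fixed compact interval. Let $k_j$ be the eigenvalues of $K$, and let $y_j$ be the components of $y$ in its eigenbasis. Put

$$u_j=\frac{qk_j}{T+qk_j},\qquad b_j=\frac{y_j^2\,qk_j}{(T+qk_j)^2},\qquad D(q)=qS'(q)=q-1+\frac1N\sum_j(u_j-b_j).$$

Direct differentiation gives

$$q^2S''=1-\frac1N\sum_ju_j^2+\frac2N\sum_jb_ju_j,\qquad qD'=q+\frac1N\sum_j\big[u_j(1-u_j)+b_j(2u_j-1)\big].$$

If $P\le N$, then $q^2S''\ge1-\max_ju_j^2\ge c$ on compact intervals. This proves (i).

For (ii), suppose that $0<k_-\le k_j\le k_+$ and

$$T\le\min\Big\{\frac{k_-}2,\ \frac{|y|^2}{4P}\Big(\frac{k_-}{k_+}\Big)^3\Big\}. \tag{23}$$

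For $q\ge T/k_-$, every $u_j\ge1/2$, so $D'\ge1$. For $q\le T/k_-$,

$$\sum_ju_j\le\frac{Pqk_+}T\le\frac{|y|^2qk_-^3}{4T^2k_+^2}\le\sum_jb_j,$$

so $D\le-1/2$. These two facts imply (U).

It remains to bound $k_-$. By (H2), with probability tending to one, all $|x^\mu|$ equal $\mathbb E|x|+o(1)$, and all cosines between distinct inputs are $O(\sqrt{\log N/N})$. The Hermite expansion writes $K$ as a sum of positive semidefinite matrices, one for each degree. Keep only the degrees at least three.

The off-diagonal part of their sum has norm $O(P(\log N/N)^{3/2})=o(1)$. Its diagonal is bounded below, because a Lipschitz non-affine function is not a polynomial. Hence $k_-\ge c$. Also $|y|^2/P\ge1/(2\kappa)$ with probability tending to one, so (23) holds for $T\le T_0$. ∎

*Proof of Corollary 1.* Primed constants do not depend on $\alpha$. With probability tending to one, $k_-\ge c'$, $k_+\le C'\|X\|^2\le C'\alpha$ and $|y|^2\ge c'P$. Thus (23) holds for $T=\alpha^{-4}$ and large $\alpha$. Moreover,

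$$S(q)\ge\alpha\Big[\log(1+c'\beta q)+\frac{c'}{T+C'\alpha q}\Big]\ge c'\alpha,$$

as one sees by treating $q\ge1/\alpha$ and $q<1/\alpha$ separately.

To bound $Z$ from below, put $\zeta=\alpha^{-5/2}$ and restrict to

$$|a_1-1|\le\zeta,\qquad|w_1-w^*|\le\zeta\sqrt N,\qquad\sum_{i\ge2}a_i^2\le\zeta^2 .$$

This event has prior probability at least $e^{-C'N\log\alpha}$. Conditionally on it, the mean of $E$ is at most $C'\beta\zeta^2\alpha N=C'N$. Jensen's inequality gives $-\frac2N\log Z\le C'\log\alpha$, which is at most $S^*/2$ for large $\alpha$.

Fix such an $\alpha$ and take $\varepsilon$ small. When $\Xi\le1/\varepsilon$, (9) shows that $m(B_{\varepsilon^3})/Z\le e^{-cN}$. By Theorem 1(b) and (P), the process lies in $B_{\varepsilon^3}$ at time $\exp(\varepsilon^7N)$ with probability at least $1-C\varepsilon$. Total variation distance to equilibrium does not increase in time, so the bound holds at all earlier times. Renaming $\varepsilon$ completes the proof. ∎
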